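\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\KK}{\mathbb K}
\newcommand{\Wr}{\operatorname{Wr}}
\begin{document}

\title{Completeness of Wronskian Solutions and New Solitons\\
of a $(2+1)$ Dimensional Trilinear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions of
$\phi_{xt}+\phi_{xxxz}/4+\phi_x\phi_{xz}+\phi_{xx}\phi_z/2
+\partial_x^{-1}\phi_{zzz}/4=0$
whose tau function is a finite sum of terms $c(x,t)z^ke^{Qz}$, with arbitrary
complex exponents $Q$ and arbitrary analytic coefficients $c$. Each of them is
a Wronskian built on a stationary Schr\"odinger potential, and its reduced form
is unique. We give a necessary and sufficient condition for the potential to be
removable. We also construct, for every $N$, nonsingular $N\times N$ solutions
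which are finite sums of real exponentials and for which it is not removable.
The known multi-soliton formulas therefore do not exhaust the exponential sums
that solve this equation.
\end{abstract}

A basic question about a higher dimensional integrable system is whether its
multi-soliton formula contains all solutions of soliton type. We study this
question for the Bogoyavlenskii--KP equation
\begin{equation}
\phi_{xt}+\frac14\phi_{xxxz}+\phi_x\phi_{xz}+\frac12\phi_{xx}\phi_z
+\frac14\partial_x^{-1}\phi_{zzz}=0 . \label{eq}
\end{equation}
The equation goes back to O.~I.~Bogoyavlenskii \cite{b}. J.~Hietarinta,
B.~Grammaticos and A.~Ramani found its trilinear form by singularity analysis
\cite{hgr}. S.-J.~Yu, K.~Toda and T.~Fukuyama proved that Wronskians of
two-term sums of exponentials give its $N$-soliton solutions \cite{ytf}.
Later, P.~G.~Est\'evez and G.~A.~Hern\'aez obtained its Darboux transformations
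\cite{eh}, and lumps and Grammian solutions were constructed \cite{e,gram}.
These works produce solutions but do not show that there are no others. For the
KP equation, converse theorems for solutions rational in $x$ were proved by
I.~M.~Krichever and T.~Shiota \cite{k,s}, and the regular members of the
Wronskian soliton family were characterized by Y.~Kodama and L.~Williams
\cite{kw}. We know of no converse theorem for equation (\ref{eq}).

In this letter we prove one, for a class which contains every finite sum of
exponentials and leaves the dependence on $x$ and $t$ free. The answer is
larger than the family of \cite{ytf} and its resonant and degenerate
extensions, even among positive sums of real exponentials.

With $\phi=2F_x$, $F=\log\tau$ and $\partial_x^{-1}\phi_{zzz}=2F_{zzz}$,
equation (\ref{eq}) becomes
\begin{equation}
E\equiv 4F_{xxt}+F_{xxxxz}+8F_{xx}F_{xxz}+4F_{xxx}F_{xz}+F_{zzz}=0 . \label{E}
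\end{equation}
This is the trilinear equation of \cite{hgr,ytf}, since in their notation
\[
(36\T_x^2\T_t+\T_x^4\T_z^*+8\T_x^3\T_x^*\T_z+9\T_z^3)\,\tau\cdot\tau\cdot\tau
=27\tau^3E .
\]
We write $\partial=\partial_x$ and $u=2F_{xx}$, and take the Lax pair in the
form
\begin{equation}
\begin{aligned}
L&=\partial_z-H, & H&=\partial^2+u,\\
M&=2\partial_t+B, & B&=H^2+2F_{xz}\partial+F_{zz}+F_{xxz}.
\end{aligned} \label{lax}
\end{equation}
Expanding the commutator gives $[L,M]=E$. The pair determines $\tau$ up to a
\emph{gauge factor} $\exp(\alpha(t)x+\beta(t)z+\gamma(t))$.

We call $\tau\not\equiv0$ a \emph{quasi-polynomial in $z$} if it is a finite
sum
\begin{equation}
\tau=\sum_j c_j(x,t)\,z^{k_j}e^{Q_jz},\qquad Q_j\in\mathbb C,\quad
k_j\in\mathbb Z_{\ge0}, \label{class}
\end{equation}
with $c_j$ holomorphic on a polydisc. We pass to smaller polydiscs freely. The
identities obtained extend by analytic continuation.

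Let $u_0=2(\log\tau_0)''$ be any holomorphic function of $x$, and put
$H_0=\partial^2+u_0$. Let $V$ be a space of functions of $x$, with basis
$y_1,\dots,y_N$ ($N\ge0$), which is annihilated by a nonzero polynomial in
$H_0$. Then $V$ lies in a finite dimensional $H_0$-invariant space, and we may
define
\begin{equation}
\tau=e^{\alpha(t)x+\beta z+\gamma(t)}\,\tau_0(x)\Wr(f_1,\dots,f_N),\qquad
f_j=\exp\Bigl(zH_0-\frac t2H_0^2\Bigr)y_j , \label{wr}
\end{equation}
where $\Wr$ is the Wronskian in $x$. We call the pair $(u_0,V)$ \emph{reduced}
if $V$ contains no eigenfunction of $H_0$. We call $\tau$ a \emph{free
Wronskian} if it can be written in the form (\ref{wr}) with $u_0=0$. The
solutions of \cite{ytf} (with the upper signs) are the free Wronskians with
$y_j=e^{p_jx+c_j}+e^{q_jx+d_j}$.

\medskip\noindent\textbf{Theorem 1.} \emph{A quasi-polynomial in $z$ solves
equation (\ref{E}) if and only if it has the form (\ref{wr}). Each such
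solution comes from exactly one reduced pair $(u_0,V)$.}
\medskip

In particular, up to gauge, the solution is automatically a quasi-polynomial in
$t$ as well.

To decide when $u_0$ can be removed, fix any total order $\prec$ on $\mathbb C$
compatible with addition. Let $Q_+$ be the largest exponent in (\ref{class}),
and let $\tau_+(x,t)$ be the coefficient of the highest power of $z$ that
multiplies $e^{Q_+z}$. We shall see that
$H_+=\partial^2+2(\log\tau_+)_{xx}$ does not depend on $t$. Two Schr\"odinger
operators $H'$ and $H''$ are \emph{Darboux equivalent} if $H'C=CH''$ for some
monic differential operator $C$ in $x$. Products and formal adjoints show that
this is an equivalence relation.

\medskip\noindent\textbf{Theorem 2.} \emph{In every representation (\ref{wr}),
$H_0$ is Darboux equivalent to $H_+$. The solution is a free Wronskian if and
only if $H_+$ is Darboux equivalent to $\partial^2$. In particular it is a free
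Wronskian whenever $\tau_+=c(t)e^{Px}$.}
\medskip

The last case includes every solution of Hirota's form
$1+\sum e^{\eta_j}+\sum A_{jk}e^{\eta_j+\eta_k}+\cdots$, where
$\eta_j=P_jx+Q_jz+R_jt+S_j$, if all $Q_j$ and all coefficients are nonzero.

We begin with the ``if'' part of Theorem 1. This is the usual Darboux
covariance \cite{m,eh}, and we prove it in the form needed later. For a
differential operator $K$ in $x$ put
\[
L\cdot K=K_z-HK,\qquad M\cdot K=2K_t+BK ,
\]
where subscripts differentiate the coefficients. The intertwining relations
$LK=K(\partial_z-H_0)$ and $MK=K(2\partial_t+H_0^2)$ then read
\begin{equation}
L\cdot K=-KH_0,\qquad M\cdot K=KH_0^2 . \label{int}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{{\rm(a)} Let $f_1,\dots,f_N$ solve
\begin{equation}
f_z=H_0f,\qquad 2f_t=-H_0^2f , \label{lin}
\end{equation}
with $W=\Wr(f_1,\dots,f_N)\not\equiv0$, and let $K$ be the monic operator whose
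kernel they span. Then $\tau=\tau_0W$ satisfies (\ref{int}) and $E=0$.}

\emph{{\rm(b)} If (\ref{int}) holds for some $\tau$ and some monic $K$, then
locally $\ker K$ has a basis of solutions of (\ref{lin}), and $\tau=\tau_0W$ up
to gauge.}
\medskip

For (a), write $K=\partial^N+k_1\partial^{N-1}+k_2\partial^{N-2}+\cdots$ and
$G=\log W$. As in \cite{ytf}, let $[i_1,\dots,i_N]$ be the determinant whose
columns are the derivatives of $(f_1,\dots,f_N)$ of these orders. Then
$k_2W=[0,\dots,N-3,N-1,N]$, and
\[
W_{xx}=[0,\dots,N-2,N+1]+k_2W,\qquad
W_z=[0,\dots,N-2,N+1]-k_2W+Nu_0W .
\]
Hence
\begin{equation}
k_1=-G_x,\qquad 2k_2=G_{xx}+G_x^2-G_z+Nu_0 . \label{k12}
\end{equation}
Differentiating $Kf_j=0$ shows that $K_z+KH_0$ and $KH_0^2-2K_t$ annihilate
every $f_j$. So they equal $H'K$ and $B'K$ for some differential operators $H'$
and $B'$. The top coefficients give $H'=\partial^2+u_0-2k_{1,x}=H$. Using
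$HK=K_z+KH_0$ twice, we get
\begin{align*}
(B'-H^2)K&=-2K_t-HK_z-K_zH_0\\
&=-2k_{1,z}\partial^{N+1}-2(k_{2,z}+k_{1,xz})\partial^N+\cdots .
\end{align*}
By (\ref{k12}), $B'-H^2=2G_{xz}\partial+G_{zz}+G_{xxz}$, that is, $B'=B$. Thus
(\ref{int}) holds. Then $EK=[L,M]K=0$, so $E=0$.

For (b), the commuting operators $\partial_z-H_0$ and $2\partial_t+H_0^2$
preserve $\ker K$. They define a flat connection on this bundle over the
$(z,t)$ plane, and we take a horizontal basis $f_j$. By (a), $\tau_0W$ also
satisfies (\ref{int}). Since (\ref{int}) determines $H$ and $B$, the two tau
functions agree up to gauge. The lemma is proved.

We turn to the ``only if'' part. Let $\tau$ be a solution of the form
(\ref{class}). Our aim is to construct $K$ from $\tau$ alone. We borrow from
O.~A.~Chalykh and Yu.~Berest the idea of working in a space of functions with
prescribed poles that is invariant under $L$, and in the module of operators
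mapping into that space \cite{c,bc}. Their constructions start from a known
operator $H_0$ with a finiteness property such as ad-nilpotency. Here $u_0$ is
unknown and arbitrary, and we use the second Lax operator instead.

Let $\KK$ be the field of meromorphic functions of $(x,t)$ on the polydisc, and
let $\D=\KK[\partial]$. Let $\Gamma\subset\mathbb C$ be a finitely generated
group containing the $Q_j$, with basis $\omega_1,\dots,\omega_r$, and put
$w_i=e^{\omega_iz}$. Then $\tau$ lies in the unique factorization domain
\[
A=\KK[z,w_1^{\pm1},\dots,w_r^{\pm1}] .
\]
We treat $z$ and the $w_i$ as independent variables, with
$\partial_zw_i=\omega_iw_i$. None of $\partial_x,\partial_z,\partial_t$ raises
the degree in $z$, in $w_i$ or in $w_i^{-1}$. Below, a pole means a pole along
an irreducible factor of $\tau$ in $A$.

\medskip\noindent\emph{Step 1: the zeros of $\tau$.}
Let $\pi$ be an irreducible factor of $\tau$, of multiplicity $m$. If $\pi$
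divided $\pi_z$, degrees would give $\pi_z=c\pi$ with $c\in\KK$. This forces
$\pi$ to be a multiple of one exponential $e^{Qz}$ by an element of $\KK$,
which is a unit. So $\pi\nmid\pi_z$, and $F_{zzz}$ has a triple pole along
$\pi$. If $\pi$ divided $\pi_x$, then $F_x$ would have no pole along $\pi$, and
neither would any other term of $E$. So $\pi\nmid\pi_x$.

Near a generic point, the zero set of $\pi$ is therefore a graph $x=\xi$ with
$p\equiv\xi_z\ne0$. Put $s=x-\xi$ and $F=m\log s+\sum_{j\ge0}b_js^j$. The
coefficient of $s^{-5}$ in $E$ is $24pm(m-1)$. Hence $m=1$, so $\tau$ is
square-free in $A$. The coefficients of $s^{-2}$ in $8F_{xx}F_{xxz}$,
$4F_{xxx}F_{xz}$ and $F_{zzz}$ are
\[
-16b_{2,z}-48pb_3,\qquad 16b_{2,z}-24pb_3,\qquad -3pp_z ,
\]
and the other two terms of $E$ contribute nothing at this order. Thus
$p_z=-24b_3$, that is,
\begin{equation}
u=-\frac2{s^2}+v_0+v_1s+\cdots,\qquad p_z=-2v_1 . \label{cm}
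\end{equation}
This is the pole condition that is familiar for the KP equation \cite{k,k2}.

\medskip\noindent\emph{Step 2: an invariant space.}
Since $\tau$ is square-free, $\tau^{-1}A$ consists of the elements of
$A[1/\tau]$ with at most simple poles. Put
\[
\mathcal S=\{\psi\in\tau^{-1}A:\ L\psi\in\tau^{-1}A\}.
\]
We claim that $L$ and $M$ preserve $\mathcal S$. For
$\psi=a_{-1}s^{-1}+a_0+a_1s+\cdots$ we have
\[
L\psi=\frac{pa_{-1}+2a_0}{s^2}+\frac{\tilde a_{-1}}{s}+\tilde a_0+O(s),
\]
where
\[
\tilde a_{-1}=a_{-1,z}+2a_1-v_0a_{-1},\qquad
\tilde a_0=a_{0,z}-pa_1-v_0a_0-v_1a_{-1}.
\]
So $\psi\in\mathcal S$ means that $pa_{-1}+2a_0=0$ along every factor. In that
case $p\tilde a_{-1}+2\tilde a_0=-(p_z+2v_1)a_{-1}$, which vanishes by
(\ref{cm}). Hence $L\psi\in\mathcal S$.

Next, $L$ turns a pole of order $\mu\ge2$ into one of order exactly $\mu+2$,
because $\mu(\mu+1)\ne2$. For $\psi\in\mathcal S$, the functions
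$L^jM\psi=ML^j\psi$ have poles of order at most $5$ for all $j$. Hence $M\psi$
and $LM\psi$ have at most simple poles, and $M\psi\in\mathcal S$.

Let $\mathcal M$ be the set of differential operators $K$ in $x$, with
coefficients in $A[1/\tau]$, such that $Kh\in\mathcal S$ for all $h\in\KK$.
Testing on $h=1,x,x^2,\dots$ shows that $K\in\mathcal M$ if and only if $K$ and
$L\cdot K$ have coefficients in $\tau^{-1}A$. This set has three properties.
\begin{itemize}
\item It is a right $\D$-module, and it contains the multiplication operator
$\tau$.
\item It is stable under $K\mapsto L\cdot K$ and $K\mapsto M\cdot K$. Indeed,
$(L\cdot K)h=L(Kh)$ and $(M\cdot K)h=M(Kh)-2Kh_t$.
\item The \emph{principal coefficient} $\sigma$ of
$K=\sigma\partial^\nu+\cdots\in\mathcal M$ lies in $A$. Indeed, the coefficient
of $\partial^{\nu+1}$ in $L\cdot K$ shows that $\sigma_x\in\tau^{-1}A$, whereas
a pole of $\sigma$ would give a double pole of $\sigma_x$.
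\end{itemize}

\medskip\noindent\emph{Step 3: the two ends.}
We order the monomials $z^ke^{Qz}$ in two ways. At the upper end we compare $Q$
first and then $k$. At the lower end we compare $-Q$ first and then $k$. The
largest monomial of $a\in A$ defines its \emph{dominant term} and its degree
$\deg_\pm a=(Q,k)$. These notions extend multiplicatively to fractions. They
extend to operators by taking the largest degree of a coefficient. The
derivations do not raise $\deg_\pm$, and $\partial_z$ multiplies a dominant
term by $Q$, up to lower terms.

Let $\tau_\pm\in\KK$ be the coefficients of the two dominant terms of $\tau$,
and put $H_\pm=\partial^2+2(\log\tau_\pm)_{xx}$. At either end, $H-H_\pm$,
$F_{xz}$, $F_{zz}$ and their derivatives have degree below $(0,0)$. So $E=0$
gives $(\log\tau_\pm)_{xxt}=0$, and $H_\pm$ does not depend on $t$.

We call $a$ \emph{bounded} if $a=0$, or if $\deg_+a\le(0,0)$ and the exponent
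$Q$ in $\deg_-a$ satisfies $Q\succeq0$. The bounded elements form a ring which
is closed under the derivations and contains the coefficients of $L$ and $M$.
A bounded element of $A$ belongs to $\KK$.

\medskip\noindent\emph{Step 4: $\mathcal M$ contains a nonzero operator with
bounded coefficients.}
The module $\mathcal M$ is stable under
\begin{align*}
T\cdot K&\equiv M\cdot K-L\cdot(L\cdot K)\\
&=2K_t-K_{zz}+2HK_z+(2F_{xz}\partial+F_{zz}+3F_{xxz})K .
\end{align*}
Let $K=\sigma\partial^\nu+\cdots\in\mathcal M$ have the dominant term
$z^ke^{Qz}K_*$ at one of the ends, where $0\ne K_*\in\D$. Then
$T\cdot K=2\sigma_z\partial^{\nu+2}+\cdots$. At the same end, $T\cdot K$ equals
$z^ke^{Qz}K_*'$ up to lower terms, where
\[
K_*'=2K_{*,t}+(2QH_\pm-Q^2)K_* .
\]
By Ore's condition in $\D$ there are $C_1,C_2\in\D$ with $K_*'C_1=K_*C_2$ and
$C_1$ monic, say of order $\ell$. Comparing top coefficients gives
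$C_2=2Q\partial^{\ell+2}+\cdots$. Hence
\begin{equation}
K'=\tfrac12\bigl((T\cdot K)C_1-KC_2\bigr)
=(\sigma_z-Q\sigma)\,\partial^{\nu+\ell+2}+\cdots \label{red}
\end{equation}
belongs to $\mathcal M$ and has strictly smaller degree at the chosen end. The
degree at the other end is not raised. Neither are the degrees in $z$, $w_i$
and $w_i^{-1}$.

After multiplying $\tau$ by $e^{-Q_+z}$ we have $\deg_+\tau=(0,d)$ for some
$d\ge0$. Start from $K=\tau$. As long as the exponent $Q$ in $\deg_-K$
satisfies $Q\prec0$, apply (\ref{red}) at the lower end. Each step multiplies
the upper dominant term of $\sigma$ by $-Q\ne0$. So $K$ stays nonzero, and
$\deg_+K=\deg_+\sigma=(0,d)$ throughout. The coefficients of $\tau K$ lie in
$A$, and their degrees in $z$, $w_i$ and $w_i^{-1}$ never exceed those of
$\tau^2$. Thus $\deg_-K$ can take only finitely many values, and the process
stops.

Now apply (\ref{red}) $d$ times at the upper end, where $Q=0$. Each step
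replaces $\sigma$ by $\sigma_z$. It therefore changes
$\deg_+K=\deg_+\sigma=(0,j)$ into $\deg_+K'=\deg_+\sigma_z=(0,j-1)$. The final
operator is nonzero and bounded.

\medskip\noindent\emph{Step 5: the potential $u_0$.}
Let $\mathcal M_0\ne0$ be the submodule of bounded operators in $\mathcal M$.
Their principal coefficients are bounded elements of $A$, so they lie in $\KK$.
Choose a monic $K\in\mathcal M_0$ of least order $N$. Euclidean division gives
\begin{equation}
\mathcal M_0=K\D . \label{gen}
\end{equation}
Since $L\cdot K$ and $M\cdot K$ belong to $\mathcal M_0$, there are
$H_0,B_0\in\D$ with
\[
L\cdot K=-KH_0,\qquad M\cdot K=KB_0 .
\]
The top coefficients show that $H_0=\partial^2+u_0$ with $u_0\in\KK$. The upper
dominant term of $K$ is a monic operator $K_+\in\D$ of order $N$, and it
satisfies
\begin{equation}
H_+K_+=K_+H_0,\qquad 2K_{+,t}+H_+^2K_+=K_+B_0 . \label{top}
\end{equation}
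Thus $2K_{+,t}=K_+(B_0-H_0^2)$. The left side has order less than $N$, so both
sides vanish. Hence $B_0=H_0^2$, and neither $K_+$ nor $u_0$ depends on $t$.
We have obtained (\ref{int}). By the lemma, $\tau=\tau_0\Wr(f_1,\dots,f_N)$ up
to gauge, where the $f_j$ span $\ker K$ and solve (\ref{lin}).

\medskip\noindent\emph{Step 6: only finitely many eigenvalues occur.}
The function $\tau(x,-z,-t)$ also solves (\ref{E}). Apply Steps 1--5 to it,
with the order $\prec$ reversed, and change the signs of $z$ and $t$ back. This
gives a monic bounded operator $\tilde K$ and a stationary operator
$\tilde H_0=\partial^2+\tilde u_0$ such that
$-\tilde K_z=H\tilde K-\tilde K\tilde H_0$. Let $\tilde K^*$ be the formal
adjoint. The nonzero bounded operator $R=\tilde K^*K=\sum r_j\partial^j$
satisfies
\[
R_z=\tilde H_0R-RH_0 .
\]
The coefficient of $\partial^{j+1}$ in this identity expresses $2r_{j,x}$ as a
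$\KK$-linear combination of the $r_i$ with $i>j$ and their derivatives. By
descending induction, $r_{j,x}\in A$. So $r_j$ has no pole and lies in $A$.
Being bounded, it lies in $\KK$. Therefore $R\in\D$ and $\tilde H_0R=RH_0$.

Fix a generic point $(z_0,t_0)$. The functions $f_j(\,\cdot\,,z_0,t_0)$ lie in
the kernel of $R|_{t=t_0}$, which is finite dimensional and $H_0$-invariant.
Equations (\ref{lin}) determine the Taylor series of $f_j$ in $z$ and $t$, so
$f_j$ has the form stated in (\ref{wr}). The coefficient $\beta(t)$ in the
gauge factor is constant, because $\tau$ and the Wronskian both have constant
exponents in $z$. This establishes (\ref{wr}).

\medskip\noindent\emph{Step 7: uniqueness.}
Suppose that $V$ contains an eigenfunction $y$ of $H_0$. By Crum's identity
\cite{crum} we may replace $\tau_0$ by $\tau_0y$ and $V$ by
$(\partial-y'/y)V$. This lowers $N$ and changes only the gauge factor. So a
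reduced pair exists.

Now let $(u_0',V')$ be any pair representing $\tau$, with functions $f_j'$,
Wronskian $W'$ and monic operator $K'$. We choose $\Gamma$ large enough to
contain all exponents of the pairs under comparison. We claim that
$K'\in\mathcal M_0$. The coefficients of $K'$ are $N\times N$ minors of
$(\partial^if_j')$ divided by $W'$, so they lie in $\tau^{-1}A$. So do the
coefficients of $L\cdot K'=-K'H_0'$. Hence $K'\in\mathcal M$.

Let $U$ be a finite dimensional $H_0'$-invariant space containing $V'$. All the
minors are linear images of $f_1'\wedge\dots\wedge f_N'$, which is a
quasi-polynomial in $z$ with values in $\Lambda^NU$. At either end, its
dominant coefficient satisfies the Pl\"ucker relations, because these are
homogeneous. That coefficient is therefore a wedge of $N$ independent
functions, and it has a nonzero Wronskian. So no minor has larger degree than
$W'$. Thus $K'$ is bounded, as claimed.

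By (\ref{gen}), $K'=KC$ with $C\in\D$ monic, and (\ref{int}) gives
$H_0C=CH_0'$. For fixed generic $z$ and $t$, the space $\ker C$ is
$H_0'$-invariant and lies in
\[
\ker K'=\exp\bigl(zH_0'-tH_0'^{\,2}/2\bigr)V' .
\]
If $C\ne1$, it contains an eigenfunction of $H_0'$, and then so does $V'$. For
a reduced pair we therefore have $K'=K$, and $K$ determines the pair. Theorem 1
is proved.

\medskip
Theorem 2 now follows quickly. By Step 7, the operator $K$ of any
representation is bounded. So (\ref{top}) holds for it, and $H_0$ is Darboux
equivalent to $H_+$. This gives the first assertion and the necessity of the
condition.

Conversely, suppose that $H_0C=C\partial^2$ with $C$ monic. Then $KC$ satisfies
(\ref{int}) with $\partial^2$ in place of $H_0$. Let $q$ be a nonzero
polynomial with $q(H_0)V=0$. Then $q(\partial^2)$ maps the preimage $C^{-1}V$
into the finite dimensional $\partial^2$-invariant space $\ker C$. Thus
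$C^{-1}V$ is annihilated by a nonzero polynomial in $\partial^2$. The kernel of
$KC$ is $\exp(z\partial^2-t\partial^4/2)\,C^{-1}V$, so by the lemma $\tau$ is
the free Wronskian of the pair $(0,C^{-1}V)$. Theorem 2 is proved. It also
shows that the class of free Wronskians is invariant under
$(z,t)\to(-z,-t)$, so it contains the solutions of \cite{ytf} with either sign.

One might expect $u_0$ to be removable whenever $\tau$ is a finite sum of
exponentials in all three variables. We now show that this is false. With
$(a)_k=a(a+1)\cdots(a+k-1)$, put
\[
g_k(Y)=\sum_{0\le j\le k/2}\frac{(a)_{k-j}}{j!\,(k-2j)!}(2Y)^{k-2j},\qquad
\lambda_k=(a+k)^2 .
\]

\medskip\noindent\textbf{Theorem 3.} \emph{Let $N\ge1$, and let
$n>N(N-1)/2$ be an integer that is not a triangular number. Define $a>0$ by
$(a+N)(a+N-1)=2n$. Let $I_1,\dots,I_N$ be finite nonempty sets of nonnegative
integers such that $\max I_j<\min I_{j+1}$ and all elements of $I_j$ have the
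parity of $j-1$. Let $c_k>0$. Then
\begin{equation}
\tau=\cosh^nx\;\det\Bigl(\partial_Y^{\,i-1}\sum_{k\in I_j}
c_k\,g_k(Y)\,e^{\lambda_kz-\lambda_k^2t/2}\Bigr)_{i,j=1}^N\Big|_{Y=\sinh x}
\label{new}
\end{equation}
solves equation (\ref{E}). It is a finite sum of real exponentials of linear
forms in $x,z,t$, and it is positive on $\mathbb R^3$. It is not a free
Wronskian.}
\medskip

We take the P\"oschl--Teller potential $u_0=a(a-1)/\cosh^2x$, for which
$\tau_0=(\cosh x)^{a(a-1)/2}$. The polynomial $g_k(Y)$ equals
$i^{-k}C_k^{(a)}(iY)$, where $C_k^{(a)}$ is the Gegenbauer polynomial. Hence
\[
(1+Y^2)g_k''+(2a+1)Yg_k'=k(k+2a)g_k .
\]
This says that $y_k=\cosh^ax\,g_k(\sinh x)$ satisfies $H_0y_k=\lambda_ky_k$.
Let $V$ be spanned by the $N$ functions $\sum_{k\in I_j}c_ky_k$. When we pass
from $x$ to $Y$ in the Wronskian (\ref{wr}), the total power of $\cosh x$ is
\[
\tfrac12a(a-1)+Na+\tfrac12N(N-1)=n .
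\]
So (\ref{new}) is a solution. It is a finite sum of exponentials because $n$ is
a positive integer.

By multilinearity, $\tau$ is positive if $\Wr(y_{k_1},\dots,y_{k_N})>0$
whenever $k_j\in I_j$. We prove the following statement by induction on $N$.
Let $h_1,\dots,h_N$ be eigenfunctions of a Schr\"odinger operator with a smooth
even potential on $\mathbb R$, with eigenvalues $\mu_1<\dots<\mu_N$. Suppose
that they are positive for $x>0$ and are alternately even and odd, starting
with even. Then their Wronskian is positive on $\mathbb R$.

Indeed, $h_1>0$ everywhere, since a nonzero even solution cannot vanish at
$x=0$. For $j\ge2$, the function $\hat h_j=h_j'-h_jh_1'/h_1$ is an
eigenfunction for a new smooth even potential, with the same eigenvalue and the
opposite parity. It is positive for $x>0$, because
\[
(h_1\hat h_j)'=(\mu_j-\mu_1)h_1h_j,\qquad
(h_1\hat h_j)(0)=h_1(0)h_j'(0)\ge0 .
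\]
The identity $\Wr(h_1,\dots,h_N)=h_1\Wr(\hat h_2,\dots,\hat h_N)$ finishes the
induction. The statement applies to $h_j=y_{k_j}$, since $g_k$ has the parity
of $k$ and has nonnegative coefficients.

Finally, suppose that $\tau$ is a free Wronskian. By Theorem 2,
$H_0C=C\partial^2$ for some monic $C$. The kernel of $C$ is
$\partial^2$-invariant, so it consists of entire functions, and $C$ has
coefficients meromorphic on $\mathbb C$. For all but finitely many $\lambda$,
the solutions of $H_0y=\lambda y$ are spanned by $Ce^{\pm\sqrt\lambda\,x}$, so
they are single valued. But their Frobenius exponents at $x=i\pi/2$ are $a$ and
$1-a$. These are irrational, because $1+8n$ is not a square. This contradiction
proves Theorem 3.

The simplest case is $N=1$ and $I_1=\{0,2\}$. Up to gauge and translation it is
\begin{equation}
\tau=\cosh^nx\,\Bigl[1+\bigl((a+1)\cosh2x-a\bigr)
e^{4(a+1)(z-(a^2+2a+2)t)}\Bigr],\qquad a(a+1)=2n . \label{ex}
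\end{equation}
It describes two line solitons attached to a stationary ridge. The ridge tends
to $u=2n/\cosh^2x$ as $z\to-\infty$, and for $n=2,4,5,7,\dots$ this profile is
not reflectionless.

For $n\ge7$, even the individual exponentials in (\ref{ex}) have positive
coefficients. To see this, note that for $0\le i\le n$
\[
\frac{\binom n{i-1}+\binom n{i+1}}{\binom ni}
=\frac{n+1}{i+1}+\frac{n+1}{n-i+1}-2\ge\frac{2n}{n+2}.
\]
So the polynomial $(1+X)^n\bigl((a+1)(1+X^2)-2aX\bigr)$ in $X=e^{2x}$ has
positive coefficients if $(a+1)n>a(n+2)$. This inequality is equivalent to
$n>6$.

We close with some remarks. We have classified the solutions of equation
(\ref{E}) that are quasi-polynomial in $z$. Up to gauge they correspond one to
one to reduced pairs $(u_0,V)$, and a single coefficient of $\tau$ decides
whether they belong to the free Wronskian family.

The origin of the new solutions can be seen in Step 1. Both conditions found
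there, the simplicity of the zero and the relation (\ref{cm}), come with the
factor $p=\xi_z$. They say nothing about zero lines $x=\mathrm{const}$, which
are characteristic for equation (\ref{eq}). The solutions (\ref{new}) have such
lines in the complex domain, and the eigenfunctions of $H_0$ branch there
although $\tau$ is entire.

Two questions are not settled here. We have not listed all pairs $(u_0,V)$ for
which $\tau$ is a finite sum of exponentials in $x$ as well. Nor have we given
a necessary and sufficient condition for (\ref{wr}) to be nonsingular.

\end{document}
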